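\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ro}{\mathbb R}
\newcommand{\rr}[1]{\mathbb R^{#1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dbar}{{\ \mathchar'26\mkern-12mu \mathrm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\HWF}{\mathrm{HWF}}
\newcommand{\cS}{\mathscr S}
\newcommand{\cF}{\mathscr F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
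\newcommand{\cO}{\mathcal O}
\newcommand{\wh}{\widehat}

\title[Homogeneous and Gabor wave front sets with a decay rate]
{The decay rates for which the homogeneous and the Gabor wave front set are equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the homogeneous and the Gabor wave front set of tempered
distributions, measured at a rate $e^{-\omega}$, coincide for a suitable class of
test functions if and only if $\int_1^\infty\omega(r)r^{-3}\dd r<\infty$. This covers every
Gelfand--Shilov index above $1/2$, excludes the index $1/2$, and holds also for
anisotropic dilations. We also determine how regular the test functions have to be.
\end{abstract}

\keywords{Homogeneous wave front set, Gabor wave front set, Gelfand--Shilov spaces,
quasianalyticity, semiclassical analysis. MSC 2020: 35A18, 35S05, 46F05, 42B10.}

\maketitle

\section{Introduction}

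This paper determines the decay rates at which Nakamura's homogeneous wave front set
\cite{Na} agrees with H\"ormander's global, or Gabor, wave front set \cite{Ho1,RW1}.
For $u\in\cS'(\rr d)$, the regular points of the former are detected by an estimate
$\|a^w(hx,hD)u\|_{L^2}=\cO(h^\infty)$ with $a\in C_c^\infty(\rr{2d})$, and those of the latter
by rapid decay of the short-time Fourier transform in a cone. Schulz and Wahlberg
\cite[Theorem~5.1]{SW} proved that the two sets are equal.

We replace $\cO(h^\infty)$ on both sides by $\cO(e^{-\omega(1/h)})$, where $\omega$ is any
nondecreasing function of at most quadratic growth. The main result,
Theorem~\ref{main}, says that equality persists for some class of test functions
$a$ if and only if
\begin{equation}\label{adm}
\int_1^\infty\frac{\omega(r)}{r^3}\dd r<\infty .
\end{equation}
Nothing is lost in the rate, and no concavity or doubling condition is imposed on
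$\omega$. For example, a rate of size $r^2(\log r)^{-\kappa}$ is allowed exactly when $\kappa>1$.
When \eqref{adm} fails, one bounded function supported in a half-space defeats all
nonzero test functions.

Theorem~\ref{main2} identifies the regularity required of $a$. The
Beurling--Bj\"orck class $\cD_\sigma$ detects the Gabor wave front set of rate $\omega$,
independently of the choice of test function, if and only if
$\omega(r)=\cO(\sigma(r^2))$. For the whole of $C_c^\infty$ this happens exactly at
polynomial rates.

Several refinements of the two wave front sets are in use. Analytic and Gevrey
versions appear in \cite{Ho1,MNS,Mi}, and Cappiello and Schulz \cite{CS} treat the
Gelfand--Shilov rates $r^{1/\theta}$ down to $\theta=1/2$. These are defined by integral
transforms. Ultradifferentiable weights are treated in \cite{BJO}. The closest
result to ours that we know after \cite{SW} is a description by Weyl operators
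with global symbols in \cite{ABJO}, for certain weights that are
non-quasianalytic, that is $\int_1^\infty\omega(r)r^{-2}\dd r<\infty$. Condition \eqref{adm} is much
weaker. In particular, a fixed compactly supported symbol suffices when
$1/2<\theta\le1$, although the Gelfand--Shilov space then has no nonzero compactly
supported element.

There are anisotropic versions as well. Zhu \cite{Zhu} extended Nakamura's
definition to the dilations $(h^px,h^q\xi)$, and Rodino and Wahlberg \cite{RW2,RW3}
introduced anisotropic Gabor and Gelfand--Shilov wave front sets. We work with
such dilations throughout. As a consequence Zhu's set of infinite order equals
the anisotropic Gabor wave front set (Corollary~\ref{cor}), an identity that we
have not found in the literature.

The positive results rest on the fact that the effective semiclassical parameter
is $h^2$. The tools are known ones: the parameter-dependent transform of \cite{SW},
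almost diagonalization \cite{Gr2,CNR}, superposition of phase space translations
\cite{HLSZ}, and exponential weights \cite{Ma}. For Gevrey rates the resulting
estimates are close to those of the semiclassical Gevrey calculus \cite{LL,HLSZ}.
Sharpness is proved by two explicit constructions.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:wf} defines the wave
front sets. Section~\ref{sec:prep} contains a two-sided estimate and the first
construction. The main results are proved in Section~\ref{sec:main}, and the second
construction occupies Section~\ref{sec:exist}. Appendix~\ref{app} supplies the test
functions and an invariance result.

\section{Preliminaries}\label{sec:prelim}

The parameter $h$ always lies in $(0,1]$. The letters $C,c$ stand for positive
constants that are independent of $h$ and may vary, and $f\lesssim g$ means $f\le Cg$.
We write $B_r(z)$ for an open ball, $e_j$ for the standard basis vectors,
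$\eabs z=(1+|z|^2)^{1/2}$, and $\|\cdot\|$ for the $L^2$ norm. On $\rr n$ we put
$\wh f(\zeta)=\int f(z)e^{-iz\cdot\zeta}\dd z$ and $\dbar\zeta=(2\pi)^{-n}\dd\zeta$, and $\check f$ is the
inverse Fourier transform. The norm
\[
\|f\|_{\cF}=\int|\wh f(\zeta)|\dbar\zeta\ \ge\ \|f\|_{L^\infty}
\]
is invariant under translations and dilations.

Fix $p,q>0$ with $p+q=2$. Any pair of positive exponents can be normalized in this
way by replacing $h$ with a power of $h$. The setting of \cite{SW} is $p=q=1$. Set
\[
\Lambda_h(x,\xi)=(h^px,h^q\xi),\qquad a_h=a\circ\Lambda_h,\qquad
\Theta(x,\xi)=|x|^{2/p}+|\xi|^{2/q}.
\]
Then $\det\Lambda_h=h^{2d}$ and $\Theta\circ\Lambda_h=h^2\Theta$. For $0\le\tau\le1$ let
\[
a^\tau u(x)=\iint e^{i(x-y)\cdot\xi}a(\tau x+(1-\tau)y,\xi)u(y)\dd y\dbar\xi .
\]
Thus $a^w=a^{1/2}$ is the Weyl and $a^1$ the Kohn--Nirenberg quantization. We write
$a_h^\tau=(a_h)^\tau$. For $f,g\in\cS$ we have $(a^\tau f,g)=(2\pi)^{-d}\int aW_\tau(f,g)$, where
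\[
W_\tau(f,g)(x,\xi)=\int f(x-\tau y)\overline{g(x+(1-\tau)y)}e^{iy\cdot\xi}\dd y .
\]

Fix a window $\fy$ with $\|\fy\|=1$ in the Gelfand--Shilov space
$\mathcal S_{p/2}^{q/2}(\rr d)$, which is nontrivial since $p/2+q/2=1$
\cite[Chapter~IV]{GS}. We only use that $\fy\in\cS$ and
\begin{equation}\label{window}
|\fy(x)|\lesssim e^{-c|x|^{2/p}},\qquad|\wh\fy(\xi)|\lesssim e^{-c|\xi|^{2/q}}.
\end{equation}
If $p=q=1$ one may take a Gaussian. With $\Pi(x,\xi)f(y)=e^{iy\cdot\xi}f(y-x)$, the
short-time Fourier transform (STFT) of $u\in\cS'$ is $V_\fy u(z)=(u,\Pi(z)\fy)$.
For some $c_0>0$,
\begin{equation}\label{decay}
|V_\fy\fy|+|W_\tau(\fy,\fy)|\lesssim e^{-c_0\Theta}.
\end{equation}
Indeed, \eqref{window} inserted in the defining integrals gives the decay in $x$.
By Parseval's formula both functions are integrals of the same form in $\wh\fy$,
which gives the decay in $\xi$. Then take the geometric mean of the two bounds.

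Put $\Phi_h=h^{-2d}e^{-c_0\Theta/h^2}$. Let $M\ge0$ and $\delta>0$. Then
$\|\eabs\cdot^M\Phi_h\|_{L^1}\lesssim1$ and $\|\Phi_h\|\lesssim h^{-d}$. Since $\Theta(z)\ge c|z|$ for
$|z|\ge\delta$, we also have
\begin{equation}\label{tail}
\|\eabs\cdot^M\Phi_h\|_{L^j(\{|z|\ge\delta r\})}\lesssim e^{-cr/h^2},\qquad r\ge1,\quad j=1,2.
\end{equation}

\section{Two notions of global singularities with a prescribed rate}\label{sec:wf}

\subsection{The Gabor wave front set}

A \emph{rate} is a nondecreasing function $\omega:[1,\infty)\to[0,\infty)$ with
$\omega(r)=\cO(r^2)$. It is \emph{admissible} if \eqref{adm} holds, in which case
$\omega(r)=o(r^2)$ by monotonicity. Following \cite{SW} up to a phase factor, we set
\[
T_hu(z)=(2\pi)^{-d/2}h^{-d}V_\fy u(\Lambda_h^{-1}z).
\]

\begin{defn}
Let $u\in\cS'(\rr d)$ and let $\omega$ be a rate. The complement of $\WF_G^\omega(u)$ in
$\rr{2d}\setminus\{0\}$ consists of the points with a neighborhood $U$ such that
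$\|T_hu\|_{L^2(U)}\lesssim e^{-\omega(1/h)}$.
\end{defn}

Since the rate is prescribed exactly, this closed set need not be conic. The
usual conic sets are recovered in Corollary~\ref{cor}.

\subsection{The homogeneous wave front set}

\begin{defn}
Let $\cA\subseteq C_c^\infty(\rr{2d})$. The complement of $\HWF_\cA^\omega(u)$ in $\rr{2d}\setminus\{0\}$
consists of the points $z_0$ for which some $a\in\cA$, equal to one near $z_0$,
satisfies
\begin{equation}\label{hwf}
\|a_h^wu\|\lesssim e^{-\omega(1/h)}.
\end{equation}
\end{defn}

The weaker requirement $a(z_0)\neq0$ is treated in Theorem~\ref{main2}. We use two
kinds of classes $\cA$, each defined in every dimension.

Given an admissible rate $\omega$, call a function of $h$ \emph{negligible} if it is
$\cO(h^ne^{-n\omega(n/h)})$ for every $n\ge1$. An example is $e^{-c/h^2}$. Negligibility is
preserved when we multiply by a power of $h$, take a square root, or change $h$
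by a bounded factor. The class $\cB_\omega$ consists of all $f\in C_c^\infty$ for which
$\sup_{|\zeta|\ge h^{-2}}|\wh f(\zeta)|$ is negligible. For such $f$,
\begin{equation}\label{negl}
\int_{|\zeta|\ge\delta h^{-2}}|\zeta|^L|\wh f(\zeta)|\dd\zeta\quad
\text{is negligible for all }\delta>0,\ L\ge0 .
\end{equation}

A \emph{weight} is a concave increasing function $\sigma$ on $[0,\infty)$ with $\sigma(0)=0$,
$\log(1+t)\lesssim\sigma(t)$ and $\int_1^\infty\sigma(t)t^{-2}\dd t<\infty$. Then $\sigma$ is subadditive,
$\sigma(\ep t)\ge\ep\sigma(t)$ for $0\le\ep\le1$, and $\sigma(r^2)$ is an admissible rate. The norms
\[
\|f\|_{\sigma,\lambda}=\int|\wh f(\zeta)|e^{\lambda\sigma(|\zeta|)}\dbar\zeta,\qquad\lambda>0,
\]
are submultiplicative. The class $\cD_\sigma$ of \cite{Bj} consists of the
$f\in C_c^\infty$ for which all of them are finite. It equals $C_c^\infty$ if
$\sigma(t)=\log(1+t)$. If $\sigma(t)=t^{1/\nu}$ with $\nu>1$, it is the Beurling--Gevrey class of
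order $\nu$, and finiteness for some $\lambda$ describes the Roumieu--Gevrey class.
By Lemma~\ref{cutoff}, both $\cB_\omega$ and $\cD_\sigma$ contain cutoff functions.

\subsection{The $h$-dependent STFT}

The map $T_h$ is an isometry on $L^2$, and $u=T_h^*T_hu$ for $u\in\cS'$. Moreover
\begin{equation}\label{temp}
|T_hu(w)|\lesssim h^{-M}\eabs w^M
\end{equation}
for some $M=M(u)\ge0$. These are rescaled forms of standard facts
\cite[Chapters~3 and~11]{Gr1}. The inversion formula and \eqref{decay} give
$|T_hu|\lesssim\Phi_h*|T_hu|$. So if $K$ is a compact subset of an open set $U$, then
\eqref{tail} and \eqref{temp} yield
\begin{equation}\label{sup}
\sup_K|T_hu|\lesssim h^{-d}\|T_hu\|_{L^2(U)}+e^{-c/h^2}.
\end{equation}

\section{Preparation for the main results}\label{sec:prep}

We begin with two bounds for the kernel of $T_ha_h^\tau T_h^*$. Write
$J(\zeta_1,\zeta_2)=(-\zeta_2,\zeta_1)$. Constants may be added to the symbol, in which case
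$|\wh a|\dbar\zeta$ includes a point mass at the origin.

\begin{lem}\label{kernel}
Let $a\in\mathbb C+C_c^\infty(\rr{2d})$ and $u\in\cS'(\rr d)$. The norm of $a_h^\tau$ on $L^2$ is at
most $\|a\|_\cF$, and
\begin{equation}\label{conv}
|T_ha_h^\tau u(z)|\le\int|\wh a(\zeta)|\,|T_hu(z-h^2J\zeta)|\dbar\zeta .
\end{equation}
Furthermore $T_ha_h^\tau u(z)=\int k_h(z,w)T_hu(w)\dd w$, where
\begin{align}
|k_h(z,w)|&\lesssim\int|\wh a(\zeta)|\,\Phi_h(z-w-h^2J\zeta)\dbar\zeta,\label{k1}\\
|k_h(z,w)|&\lesssim h^{-2d}\int|a(X)|\,\Phi_h(X-m)\dd X\label{k2}
\end{align}
for a point $m$ with $|m-z|\le|z-w|$ and $|m-w|\le|z-w|$. The constants do not depend
on $a$.
\end{lem}

\begin{proof}
Up to a factor of modulus one, the $\tau$-quantization of $z\mapsto e^{i\zeta\cdot\Lambda_hz}$ is the
unitary operator $\Pi(-h^q\zeta_2,h^p\zeta_1)=\Pi(h^2\Lambda_h^{-1}J\zeta)$. Fourier inversion of $a$
thus gives the norm bound and \eqref{conv}. By $u=T_h^*T_hu$ the kernel is
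\[
k_h(z,w)=(2\pi)^{-d}h^{-2d}\big(a_h^\tau\Pi(\Lambda_h^{-1}w)\fy,\Pi(\Lambda_h^{-1}z)\fy\big),
\]
and the same representation together with \eqref{decay} gives \eqref{k1}. Finally
\[
|W_\tau(\Pi(w)\fy,\Pi(z)\fy)(X)|=|W_\tau(\fy,\fy)(X-m)|
\]
with $m=(\tau z_1+(1-\tau)w_1,\,(1-\tau)z_2+\tau w_2)$. Now \eqref{k2} follows from
\eqref{decay} by rescaling.
\end{proof}

The next result compares the quantities that define the two wave front sets. Its
remainder is
\[
R_a(h)=\int_{|\zeta|\ge\delta h^{-2}}|\zeta|^L|\wh a(\zeta)|\dd\zeta+(1+\|a\|_\cF)e^{-\delta/h^2}.
\]

\begin{mainlem}\label{ML1}
Let $u\in\cS'(\rr d)$, and let $K$ be a compact subset of a bounded open set
$U\subseteq\rr{2d}$. There are $C,L>0$ and $0<\delta\le1$ such that the following holds for all
$a\in C_c^\infty(\rr{2d})$ and all $h$.
\begin{enumerate}
\item[(a)] If $\supp a\subseteq K$, then $\|a_h^\tau u\|\le\|a\|_\cF\|T_hu\|_{L^2(U)}+CR_a(h)$.
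\item[(b)] If $a=1$ on $U$, then $\sup_K|T_h(u-a_h^\tau u)|\le CR_a(h)$ and
\[
\|T_hu\|_{L^2(K)}\le\|a_h^\tau u\|+CR_a(h).
\]
\end{enumerate}
\end{mainlem}

\begin{proof}
Choose $\delta$ with $\dist(w,K)\ge4\delta\eabs w$ for all $w\notin U$. Let $L=M+2d+1$, with $M$ as
in \eqref{temp}. Decreasing $\delta$ in the definition of $R_a$ increases $R_a$, and we do
so below to accommodate the terms $e^{-c/h^2}$.

(a) Split $u=T_h^*(1_UT_hu)+T_h^*(1_{U^c}T_hu)$. Lemma~\ref{kernel} gives
\begin{equation}\label{split}
\|a_h^\tau u\|\le\|a\|_\cF\|T_hu\|_{L^2(U)}+\int_{U^c}\|k_h(\cdot,w)\|\,|T_hu(w)|\dd w .
\end{equation}
Let $w\notin U$ and $r=\eabs w$. If $|z-w|\le2\delta r$, then $\dist(m,K)\ge2\delta r$, so
$|k_h(z,w)|\lesssim\|a\|_\cF e^{-cr/h^2}$ by \eqref{k2} and \eqref{tail}. If $|z-w|>2\delta r$ we
use \eqref{k1}, where the argument of $\Phi_h$ has length at least $\delta r$ as long as
$|\zeta|<\delta rh^{-2}$. Minkowski's inequality and \eqref{tail} now give
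\[
\|k_h(\cdot,w)\|\lesssim\|a\|_\cF e^{-cr/h^2}+h^{-d}\int_{|\zeta|\ge\delta rh^{-2}}|\wh a(\zeta)|\dd\zeta
\lesssim h^{-d}(h^2/r)^LR_a(h).
\]
By \eqref{temp} and the choice of $L$, the integral in \eqref{split} is $\cO(R_a(h))$.

(b) Let $k_h$ be the kernel belonging to $1-a$, and let $z\in K$. If $|z-w|\le2\delta$, then
$m$ has distance at least $2\delta$ from $\supp(1-a)$. Hence
$|k_h(z,w)|\lesssim(1+\|a\|_\cF)e^{-c/h^2}$ by \eqref{k2}. For the remaining $w$ we use
\eqref{k1}, \eqref{temp} and
\[
h^{-M}\int_{|z-w|>2\delta}\Phi_h(z-w-h^2J\zeta)\eabs w^M\dd w\lesssim
\begin{cases}
e^{-c/h^2},&|\zeta|<\delta h^{-2},\\
h^{-M}\eabs{h^2\zeta}^M\lesssim|\zeta|^L,&|\zeta|\ge\delta h^{-2}.
\end{cases}
\]
This proves the first estimate. The second follows since $T_h$ is an isometry.
\end{proof}

If $a\in\cB_\omega$, then $R_a$ is negligible by \eqref{negl}. If $a\in C_c^\infty$ and
$\|a\|_{\sigma,\lambda}<\infty$, then
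\begin{equation}\label{Rsigma}
R_a(h)\lesssim e^{-\lambda\delta\sigma(h^{-2})/2}.
\end{equation}
To see this, bound the integral in $R_a$ by
$(\int|\zeta|^{2L}|\wh a|)^{1/2}(\int_{|\zeta|\ge\delta h^{-2}}|\wh a|)^{1/2}$, and use
$\sigma(\delta t)\ge\delta\sigma(t)$ and $\sigma(t)=o(t)$.

The second main lemma goes in the opposite direction. We use the following
classical fact \cite[Chapter~III]{Ko}: a function $G$ that is bounded and holomorphic
in the upper half-plane, continuous in its closure, and satisfies
$\int_\ro\log|G(t)|\,(1+t^2)^{-1}\dd t=-\infty$, vanishes identically. We also need the formula
\begin{equation}\label{weyl}
a_h^wu(h^{-p}X)=(\pi h^2)^{-d}\iint e^{2i(X-m)\cdot\xi/h^2}a(m,\xi)\,
u\big(h^{-p}(2m-X)\big)\dd m\dd\xi
\end{equation}
for $a\in C_c^\infty$ and $u\in L^\infty$. It results from the substitution $m=h^p(x+y)/2$ and a
dilation in $\xi$.

\begin{mainlem}\label{ML2}
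There exists $u\in L^\infty(\rr d)$, supported in $\{x_1\ge0\}$, with the following property.
If $\omega$ is a rate that is not admissible and $a\in C_c^\infty(\rr{2d})$ satisfies
\eqref{hwf}, then $a=0$.
\end{mainlem}

\begin{proof}
If $d\ge2$, take pairwise disjoint nonempty open cones $\Gamma_j\subseteq\{x_1>0\}$, $j\ge1$, and a
dense sequence $(\eta_j)$ in $\rr d$. If $d=1$, take only $\Gamma_1=(0,\infty)$ and $\eta_1=0$. Define
$u(y)=e^{i\eta_j\cdot y}$ on $\Gamma_j$, and $u=0$ elsewhere.

Suppose that $a$ satisfies \eqref{hwf}, and fix $j$. Since $\Gamma_j$ contains arbitrarily
large balls, there is a ball $O$ such that $2m-X\in\Gamma_j$ whenever $X\in O$ and
$(m,\xi)\in\supp a$. For $\phi\in C_c^\infty(O)$ and $\operatorname{Im}t\ge0$ set
\[
F(t)=\iiint e^{2it(X-m)\cdot\xi+it^{p/2}\eta_j\cdot(2m-X)}a(m,\xi)\phi(X)\dd m\dd\xi\dd X,
\]
using principal branches of powers. By \eqref{weyl},
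\[
F(h^{-2})=(\pi h^2)^d\int a_h^wu(h^{-p}X)\phi(X)\dd X .
\]
Hence $|F(t)|\lesssim e^{-\omega(\sqrt t)}$ for $t\ge1$.

The function $F$ is holomorphic for $\operatorname{Im}t>0$ and continuous up to the real
axis, and $|F(t)|\lesssim\exp(C\operatorname{Im}t+C|t|^{p/2})$. We have
$\operatorname{Re}(-it)^{p/2}\ge\cos(p\pi/4)|t|^{p/2}$, and the cosine is positive because $p<2$.
Thus
\[
G(t)=F(t)\exp\big(iAt-A(-it)^{p/2}\big)
\]
is bounded if $A$ is large, and $|G|\le|F|$ on $\ro$. Since
$\int_1^\infty\omega(\sqrt t)t^{-2}\dd t=2\int_1^\infty\omega(r)r^{-3}\dd r=\infty$, we conclude that $F=0$.

Let $\cF_1$ denote the Fourier transform in the first $d$ variables. As $\phi$ is
arbitrary,
\[
\int e^{2itX\cdot\xi}\,\cF_1a(2t\xi-2t^{p/2}\eta_j,\xi)\dd\xi=0,\qquad X\in O,\quad t>0 .
\]
The integral is entire in $X$, so it vanishes for all $X$. Therefore
\[
\cF_1a(2t\xi-2t^{p/2}\eta_j,\xi)=0,\qquad\xi\in\rr d,\quad t>0 .
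\]
If $d\ge2$, we take $t=1$, and the density of $(\eta_j)$ gives $a=0$. If $d=1$ and
$\xi\ne0$, the entire function $\cF_1a(\cdot,\xi)$ vanishes on a half-line, and again $a=0$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{thm}\label{main}
For a rate $\omega$ the following are equivalent.
\begin{enumerate}
\item $\int_1^\infty\omega(r)r^{-3}\dd r<\infty$.
\item There is a class $\cA\subseteq C_c^\infty(\rr{2d})$ such that
\[
\WF_G^\omega(u)=\HWF_\cA^\omega(u)\quad\text{for all }u\in\cS'(\rr d).
\]
\item $\HWF_{C_c^\infty}^\omega(u)\subseteq\WF_G^\omega(u)$ for all $u\in L^\infty(\rr d)$.
\end{enumerate}
When they hold, one can take $\cA=\cB_\omega$.
\end{thm}

\begin{proof}
Assume (1). Suppose that $\|T_hu\|_{L^2(U)}\lesssim e^{-\omega(1/h)}$ for a ball $U$ around $z_0$.
Lemma~\ref{cutoff} provides $a\in\cB_\omega$ supported in $U$ and equal to one near $z_0$.
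Since $R_a$ is negligible, Main Lemma~\ref{ML1}(a) gives \eqref{hwf}. Conversely,
suppose that $a\in\cB_\omega$ equals one near $z_0$ and satisfies \eqref{hwf}. Main
Lemma~\ref{ML1}(b), with $K$ a small closed ball around $z_0$, shows that
$z_0\notin\WF_G^\omega(u)$. This proves (2) with $\cA=\cB_\omega$.

Statement (2) implies (3) because $\HWF^\omega_{C_c^\infty}(u)\subseteq\HWF^\omega_\cA(u)$.

Finally suppose that (1) fails, and take $u$ from Main Lemma~\ref{ML2}. Then
$\HWF^\omega_{C_c^\infty}(u)=\rr{2d}\setminus\{0\}$. On the other hand, for $x_1<-A<0$,
\[
|T_hu(x,\xi)|\lesssim h^{-d}\int_{|y|\ge Ah^{-p}}|\fy(y)|\dd y\lesssim h^{-d}e^{-cA^{2/p}/h^2},
\]
with $c$ independent of $A$. As $\omega(r)=\cO(r^2)$, these points lie outside $\WF_G^\omega(u)$
when $A$ is large. So (3) fails.
\end{proof}

We turn to the regularity of the test functions.

\begin{thm}\label{main2}
Let $\omega$ be a rate and $\sigma$ a weight. For $u\in\cS'(\rr d)$ and $z_0\ne0$ consider the
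statements
\begin{enumerate}
\item[(i)] $z_0\notin\WF_G^\omega(u)$;
\item[(ii)] \eqref{hwf} holds for some $a\in\cD_\sigma$ with $a(z_0)\ne0$;
\item[(iii)] \eqref{hwf} holds for all $a\in\cD_\sigma$ supported in some fixed neighborhood
of $z_0$.
\end{enumerate}
They are equivalent for all $u$ and $z_0$ if and only if
\begin{equation}\label{match}
\omega(r)=\cO(\sigma(r^2)).
\end{equation}
Condition \eqref{match} implies $\WF_G^\omega=\HWF_{\cD_\sigma}^\omega$ on $\cS'(\rr d)$, and for $d\ge2$ it is
also necessary for this equality.
\end{thm}

We do not know whether the last necessity statement holds when $d=1$.

\begin{proof}
Assume \eqref{match}. Main Lemma~\ref{ML1}(a) and \eqref{Rsigma} with large $\lambda$ show
that (i) implies (iii). By Lemma~\ref{cutoff}, (iii) implies $z_0\notin\HWF_{\cD_\sigma}^\omega(u)$,
which implies (ii). Theorem~\ref{inv} with large $\lambda$ shows that (ii) implies (i),
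since $\log(1/h)\lesssim\sigma(h^{-2})$.

Conversely, assume that (i) always implies (iii), and take $u=1$. By
\eqref{window} we have $|T_hu(x,\xi)|\lesssim h^{-d}\exp(-c|\xi|^{2/q}/h^2)$. So (i) holds at
$z_0=(0,\xi_0)$ if $|\xi_0|$ is large. Let $K$ be a compact neighborhood of $z_0$ as in (iii).
The seminorms $a\mapsto e^{\omega(1/h)}\|a_h^wu\|$ are continuous and pointwise bounded on the
Fr\'echet space $\{a\in\cD_\sigma:\supp a\subseteq K\}$. The Banach--Steinhaus theorem gives $C$ and $\lambda$
such that
\begin{equation}\label{BS}
e^{\omega(1/h)}\|a_h^wu\|\le C\|a\|_{\sigma,\lambda}
\end{equation}
for all $h$ and all $a$ in this space.

Fix $\phi\otimes\beta$ in the space with $\phi\ne0$ and $\beta(\xi_0)=1$. For given $h$, insert
$a(x,\xi)=e^{2ix\cdot\xi_0/h^2}\phi(x)\beta(\xi)$. Then $\|a\|_{\sigma,\lambda}\lesssim e^{C\sigma(h^{-2})}$ by
subadditivity. By \eqref{weyl},
\[
a_h^wu(h^{-p}X)=e^{2iX\cdot\xi_0/h^2}\int e^{iX\cdot\eta}\wh\phi(\eta)\beta(\xi_0+h^2\eta/2)\dbar\eta ,
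\]
and the $L^2$ norm of this function of $X$ tends to $\|\phi\|$. Thus $\|a_h^wu\|\ge c$ for
small $h$, and \eqref{BS} yields \eqref{match}.

Finally let $d\ge2$ and suppose that \eqref{match} fails. Then the equality of the
wave front sets fails by Theorem~\ref{main} if $\omega$ is not admissible, and by
Theorem~\ref{hidden} below if it is.
\end{proof}

The estimates apply also to the wave front sets defined by families of rates.

\begin{cor}\label{cor}
Let $u\in\cS'(\rr d)$, $z_0\ne0$ and $0\le\tau\le1$.
\begin{enumerate}
\item[(a)] Let $s\in\ro\cup\{\infty\}$. Then $\|T_hu\|_{L^2(U)}=\cO(h^s)$ for some neighborhood $U$ of
$z_0$ if and only if $\|a_h^\tau u\|=\cO(h^s)$ for some $a\in C_c^\infty$ with $a(z_0)\ne0$.
\item[(b)] Let $\nu>1$. There is a neighborhood $U$ of $z_0$ with
\begin{equation}\label{GS}
\sup_U|T_hu|\lesssim\exp(-ch^{-2/\nu})\quad\text{for some [for all] }c>0
\end{equation}
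if and only if there is a compactly supported Roumieu--Gevrey [Beurling--Gevrey]
function $a$ of order $\nu$ with $a(z_0)\ne0$ and $\|a_h^\tau u\|\lesssim\exp(-ch^{-2/\nu})$ for some
[for all] $c>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\sigma(t)=\log(1+t)$ in (a) and $\sigma(t)=t^{1/\nu}$ in (b). The ``only if'' parts follow
from Main Lemma~\ref{ML1}(a) and \eqref{Rsigma}, for a cutoff function $a\in\cD_\sigma$. The
``if'' parts follow from Theorem~\ref{inv}, whose neighborhood is independent of
$\lambda$, and in (b) also \eqref{sup}.
\end{proof}

For $\tau=1$, the second condition in (a) defines the complement of Zhu's set
$\WF^s_{p,q}(u)$. For $s=\infty$, the first one defines, by \eqref{sup}, the complement of
the anisotropic Gabor wave front set $\WF_{\mathrm g}^{q/p}(u)$ of \cite{RW2}. Hence
\[
\WF^\infty_{p,q}(u)\setminus\{0\}=\WF_{\mathrm g}^{q/p}(u).
\]
The case $p=q=1$, $\tau=1/2$, $s=\infty$ of (a) is the theorem of Schulz and Wahlberg.

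For $p=q=1$ and $\nu=2\theta$, the first version of \eqref{GS} defines the
Gelfand--Shilov wave front set of \cite{CS}. The second version defines the set
$\WF^{t,s}(u)$ of \cite{RW3} when $\nu=t+s$ and $(p,q)=2(t,s)/\nu$. So (b) covers all
$\theta>1/2$ and all $t+s>1$. It is sharp for the Weyl quantization. By the proof of
Theorem~\ref{main}, the first version fails for $\nu=1$ even if every $a\in C_c^\infty$ is
allowed. For $d\ge2$, Theorem~\ref{hidden} shows that both versions fail if the
Gevrey order of $a$ is increased.

\begin{rem}
The obstruction at $\nu=1$ disappears if the test function may depend on $h$, as with
the cutoffs of Ehrenpreis (cf.\ \cite[Section~8.4]{Ho0}). Let $a\in C_c^\infty(U)$ equal one
near $K$, and let $\psi\in C_c^\infty$ be a probability density supported in a small ball
around the origin. Define $b$ by $\wh b(\zeta)=\wh a(\zeta)\wh\psi(\zeta/n)^n$, where $n=\lceil h^{-2}\rceil$.
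Then $b$ equals one on a fixed neighborhood of $K$ and is supported in a fixed
compact subset of $U$. Since $\sup_{|\zeta|\ge\delta/2}|\wh\psi|<1$, we have $R_b(h)\lesssim e^{-c/h^2}$.
The constants in Main Lemma~\ref{ML1} do not depend on the symbol, so
\[
\|T_hu\|_{L^2(K)}-Ce^{-c/h^2}\le\|b_h^\tau u\|\le C\|T_hu\|_{L^2(U)}+Ce^{-c/h^2}.
\]
\end{rem}

\section{Existence of a singularity hidden from a test function}\label{sec:exist}

In this section we show that an insufficiently regular symbol can overlook a
singularity at a point near which it equals one. The function $u$ consists of large
wave packets away from that point and small packets close to it. An oscillating
term in the symbol moves a fraction of each large packet onto the small one and
cancels it. The phase $x_2/x_1$ is homogeneous of degree zero, so the cancellation
takes place for all $h$ at once.

\begin{thm}\label{hidden}
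Let $d\ge2$, let $\omega$ be an admissible rate, and let $\sigma$ be a weight for which
\eqref{match} fails. There exist $u\in L^\infty(\rr d)$, $z_0\ne0$ and $a\in\cD_\sigma$, equal to one
near $z_0$, such that
\[
\|a_h^wu\|\lesssim e^{-n\omega(1/h)}\ \text{ for all }n,\qquad
z_0\in\WF_G^{c\omega}(u)\ \text{ for all }c>0 .
\]
\end{thm}

\begin{proof}
In this proof the word negligible refers to the admissible rate
$\omega(r)+\sigma(r^2)$, and $\cB\subseteq\cD_\sigma$ denotes the corresponding class.

\emph{Step 1: the building block.} Let $\rho=10^{-3}$. Choose $0<\delta\le\rho/4$ so small that
$|\mu-1|\le4\delta$ implies $|\mu^{2/p}-1|\le\rho$ and $|\mu^{2/p-1}-1|\le\rho$. Take $\chi\in\cB(\rr d)$
supported in $B_\delta(e_1)$ and equal to one near $e_1$. Take $\gamma\in\cB(\ro)$ supported in
$[-\rho,\rho]$ and equal to one on $[-\rho/2,\rho/2]$. For $t\ge1$ put
\[
E_t(x)=x_1\chi(x)\,\frac t{2\pi}\int_{1-\rho}^{1+\rho}\int_\ro\gamma(r)e^{-itr}e^{its(rx_1+x_2)}\dd r\dd s .
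\]
Then $\wh E_t$ is the convolution of the Fourier transform of $x_1\chi\in\cB$ with a measure
of total variation $\cO(t)$ supported in $B_{3\rho t}(te_2)$. In particular
\begin{equation}\label{Enorm}
\|E_t\|_\cF\lesssim t,\qquad\|E_t\|_{\sigma,\lambda}\le C_\lambda te^{2\lambda\sigma(t)}.
\end{equation}
Integrating in $r$ and substituting $v=t(sx_1-1)$, we find
\[
E_t(x)=\chi(x)e^{itx_2/x_1}\int_I\check\gamma(v)e^{ivx_2/x_1}\dd v .
\]
For $x\in\supp\chi$ the interval $I$ contains $(-\rho t/2,\rho t/2)$, and $|x_2/x_1|\le\rho/2$. The
integral over all of $\ro$ equals $\gamma(-x_2/x_1)=1$. Hence
\begin{equation}\label{Eapprox}
\big|E_t(x)-\chi(x)e^{itx_2/x_1}\big|\lesssim\int_{|v|\ge\rho t/2}|\check\gamma(v)|\dd v .
\end{equation}

\emph{Step 2: definition of $u$ and $a$.} Since \eqref{match} fails, we can choose
$h_k\to0$ such that, with $t_k=h_k^{-2}$,
\[
\omega(1/h_k)\ge k^2\sigma(t_k),\qquad h_{k+1}^p\le\rho h_k^p,\qquad\sigma(t_{k+1})\ge t_k .
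\]
Then $t_k\le\rho t_{k+1}$. Put $\ep_k=e^{-k\sigma(t_k)}\ge e^{-\omega(1/h_k)/k}$. As $\log t_k\lesssim\sigma(t_k)$,
the series $\sum_k\ep_kt_ke^{\lambda\sigma(t_k)}$ converges for every $\lambda$. By \eqref{Enorm},
\begin{equation}\label{G}
G:=\sum_k\ep_kE_{t_k}\in\cD_\sigma,\qquad
\sum_{l>k}\ep_l\|E_{t_l}\|_\cF\lesssim e^{-\sigma(t_{k+1})}\le e^{-t_k}.
\end{equation}
For $j\in\{1/2,1\}$ take $\beta_j\in\cB(\rr d)$ supported in $B_{1/4}(je_2)$ and equal to one on
$B_{1/8}(je_2)$. Define
\[
a=\chi\otimes\beta_1-G\otimes\beta_{1/2},\qquad
f_k=\chi+\ep_kE_{t_k},\qquad u(y)=\sum_kf_k(h_k^py).
\]
Then $a\in\cD_\sigma$. The terms of $u$ are uniformly bounded and have disjoint supports,
so $u\in L^\infty$.

\emph{Step 3: $\|a_h^wu\|$ is negligible.} Put $f=u(h^{-p}\,\cdot)=\sum_kf_k(\cdot/\mu_k)$, where
$\mu_k=(h/h_k)^p$. If $F$ is smooth and supported in $B_\delta(e_1)$, and $\beta\in\cB$, then
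\[
(F\otimes\beta)_h^wu(h^{-p}X)=S_\beta(F,f)(X):=\int\check\beta(v)F(X-h^2v/2)f(X-h^2v)\dd v .
\]
The terms of $f$ with $|\mu_k-1|>4\delta$ are supported at distance at least $\delta$ from
$B_\delta(e_1)$. Their total contribution to $S_\beta(F,f)$ has $L^2$ norm at most
$\|F\|\,\|u\|_{L^\infty}\int_{|v|\ge2\delta h^{-2}}|\check\beta|$, which is negligible.

At most one index $k$ satisfies $|\mu_k-1|\le4\delta$. Suppose there is one. Then $h$ and
$h_k$ are comparable. Write $\mu=\mu_k$ and $g^\mu=g(\cdot/\mu)$. It remains to estimate
\begin{equation}\label{diff}
S_{\beta_1}(\chi,f_k^\mu)-S_{\beta_{1/2}}(G,f_k^\mu).
\end{equation}
This function is supported in a fixed ball, so it suffices to bound its supremum.
We write $\equiv$ for equality up to an error with negligible supremum. All estimates
below are uniform in $k$.

For $j\in\{0,1\}$, say that $g$ has type $j$ if $\|g\|_\cF\lesssim h^{-2}$ and the integral of
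$|\wh g|$ over $\{|h^2\zeta-je_2|\ge1/20\}$ is negligible. By \eqref{negl}, the description
of $\wh E_t$ in Step~1, and $h^2t_k=\mu^{2/p}$,
\[
\chi,\ \ \chi^\mu,\ \ \sum_{l<k}\ep_lE_{t_l}\ \text{ have type }0,\qquad
E_{t_k},\ \ E_{t_k}^\mu\ \text{ have type }1 .
\]
Fourier inversion gives
\[
S_\beta(F,g)(X)=\iint\beta\big(h^2(\eta+\zeta/2)\big)\wh F(\zeta)\wh g(\eta)
e^{iX\cdot(\zeta+\eta)}\dbar\zeta\dbar\eta .
\]
By \eqref{G}, the terms of $G$ with $l>k$ may therefore be discarded. Moreover, if
$F$ has type $j$, $g$ has type $l$, and $\beta$ is constant on $B_{1/10}((l+j/2)e_2)$, then
\begin{equation}\label{rule}
S_\beta(F,g)\equiv\beta\big((l+j/2)e_2\big)\,Fg .
\end{equation}
Both $\beta_1$ and $\beta_{1/2}$ are constant on each of these four balls. Only $(j,l)=(0,1)$
contributes for $\beta_1$, and only $(j,l)=(1,0)$ for $\beta_{1/2}$. Thus
\[
S_{\beta_1}(\chi,f_k^\mu)\equiv\ep_k\chi E_{t_k}^\mu,\qquad
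S_{\beta_{1/2}}(G,f_k^\mu)\equiv\ep_kE_{t_k}\chi^\mu .
\]
By \eqref{Eapprox} and the homogeneity of the phase, both right hand sides are
$\equiv\ep_k\chi\chi^\mu e^{it_kX_2/X_1}$. So \eqref{diff} is negligible, and hence so is $\|a_h^wu\|$.

\emph{Step 4: the singularity.} Take $0\ne\phi\in\cB$ supported in the interior of
$\{\chi=1\}$. Take $\beta\in\cB$ supported in $B_{1/8}(e_2)$ and equal to one on $B_{1/10}(e_2)$.
Put $b=\phi\otimes\beta$. Then $a=1$ near $\supp b$, and $0\notin\supp b$. For $h=h_k$, the argument
of Step~3, with \eqref{rule} and \eqref{Eapprox}, shows that $S_\beta(\phi,f)$ differs from
$\ep_k\phi e^{it_kX_2/X_1}$ by a function of negligible $L^2$ norm. Hence, for large $k$,
\begin{equation}\label{lower}
\|b_{h_k}^wu\|\ge\tfrac12\|\phi\|\,e^{-\omega(1/h_k)/k}.
\end{equation}
Suppose that each point of $\supp b$ lies outside $\WF_G^{c\omega}(u)$ for some $c>0$. By
compactness and Main Lemma~\ref{ML1}(a), $\|b_h^wu\|\lesssim e^{-c\omega(1/h)}$ for some $c>0$. This
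contradicts \eqref{lower}, since $\omega(1/h_k)\to\infty$. So some $z_0\in\supp b$ has the
required property.
\end{proof}

\appendix

\section{Ultradifferentiable test functions}\label{app}

\subsection{Cutoff functions}

The construction in the following lemma is classical (cf.\ \cite{In} and
\cite[Section~1.3]{Ho0}). We include it because $\omega$ is only assumed monotone.

\begin{lem}\label{cutoff}
Let $\omega$ be admissible. If $K$ is a compact subset of an open set $U$, there is
$\chi\in\cB_\omega$ supported in $U$ and equal to one near $K$. The classes $\cB_\omega$ are closed
under tensor products and multiplication by a coordinate. If $\sigma$ is a weight with
$\sigma(r^2)\le\omega(r)$, then $\cB_\omega\subseteq\cD_\sigma$.
\end{lem}

\begin{proof}
The statements on tensor products and on $\cD_\sigma$ follow directly from the
definitions. If $f\in\cB_\omega$, the second derivatives of $\wh f$ are bounded. Taylor's
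formula then gives $|\nabla\wh f(\zeta)|^2\lesssim\sup_{B_1(\zeta)}|\wh f|$, and so $x_jf\in\cB_\omega$.

Put $\Omega_n(t)=n(\log t+\omega(n\sqrt t))$ for $t\ge1$. By \eqref{adm} there are $s_n\to\infty$ with
$\int_{s_n}^\infty\Omega_n(t)t^{-2}\dd t\le2^{-n}$. The function $\Omega=\sum_n1_{[s_n,\infty)}\Omega_n$ is
nondecreasing and $\int_1^\infty\Omega(t)t^{-2}\dd t<\infty$. Hence the integers
$n_j=\lceil\Omega(2^{j+1})\rceil$ satisfy $\sum_jn_j2^{-j}<\infty$.

Let $\psi$ be the convolution, over all $j\ge j_0$, of $n_j$ copies of the uniform
probability measure on $[-e2^{-j},e2^{-j}]$. Its support is as small as we please if
$j_0$ is large. For $j\ge j_0$ and $2^j\le|t|\le2^{j+1}$,
\[
|\wh\psi(t)|\le(e2^{-j}|t|)^{-n_j}\le e^{-n_j}\le e^{-\Omega(|t|)}.
\]
Thus $\psi\in\cB_\omega(\ro)$. We obtain $\chi$ by convolving a tensor power of $\psi$ with the
indicator function of a small neighborhood of $K$.
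\end{proof}

\subsection{An invariance result}

The last theorem replaces the hypothesis that $a=1$ near $z_0$ by $a(z_0)\ne0$. It is
a quantitative counterpart of the invariance theorem in \cite[Appendix~A]{SW}. The
proof combines Wiener's localization argument with an exponential weight, and
needs no parametrix.

\begin{thm}\label{inv}
Let $\sigma$ be a weight, $u\in\cS'(\rr d)$, $a\in C_c^\infty(\rr{2d})$ and $a(z_0)\ne0$. There are a
neighborhood $U$ of $z_0$ and constants $c,M>0$ such that, for every $\lambda>0$ with
$\|a\|_{\sigma,\lambda}<\infty$,
\[
\|T_hu\|_{L^2(U)}\le C\|a_h^\tau u\|+C_\lambda h^{-M}e^{-c\lambda\sigma(h^{-2})}.
\]
\end{thm}

\begin{proof}
We may assume $a(z_0)=1$. Take $\chi\in\cD_\sigma$ equal to one near the origin, and set
$b(z)=\chi((z-z_0)/\ep)(1-a(z))$. As $\ep\to0$, the function $\chi(z)(1-a(z_0+\ep z))$ tends to zero
in $C_c^\infty$. So we can fix $\ep$ with $\|b\|_\cF\le1/2$. Note that $\|b\|_{\sigma,\lambda}<\infty$.

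All balls below are centered at $z_0$. Choose $0<r\le1$ with $a+b=1$ on $B_{3r}$, and
put $F=|T_hu|$. We apply Main Lemma~\ref{ML1}(b) to $a+b$, and \eqref{conv} to $b$.
By \eqref{temp}, the part of \eqref{conv} where $|\zeta|>rh^{-2}$ is a remainder of the
form $R_b$. With \eqref{Rsigma} we get, for $z\in B_{2r}$,
\begin{equation}\label{point}
F(z)\le|T_ha_h^\tau u(z)|+\int_{|\zeta|\le rh^{-2}}|\wh b(\zeta)|F(z-h^2J\zeta)\dbar\zeta
+C_\lambda e^{-c\lambda\sigma(h^{-2})},
\end{equation}
where $c$ is independent of $\lambda$.

Let $g_h(z)=\exp\big(-\lambda\sigma(h^{-2})\min(r,\dist(z,B_r))\big)$. Since $\sigma$ is concave and
increasing,
\[
\frac{g_h(z)}{g_h(z-h^2J\zeta)}\le Q_h(\zeta):=
\exp\big(\lambda\sigma(h^{-2})\min(1,h^2|\zeta|)\big)\le e^{\lambda\sigma(|\zeta|)}.
\]
As $\sigma(t)=o(t)$, we have $Q_h\to1$ pointwise. By dominated convergence,
$\int|\wh b|Q_h\dbar\zeta\le3/4$ for small $h$. Multiplying \eqref{point} by $g_h\le1$ and using
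Minkowski's inequality, we obtain
\[
\|g_hF\|_{L^2(B_{2r})}\le\|a_h^\tau u\|+\tfrac34\|g_hF\|_{L^2(B_{3r})}+C_\lambda e^{-c\lambda\sigma(h^{-2})}.
\]
On $B_{3r}\setminus B_{2r}$ we have $g_hF\lesssim h^{-M}e^{-r\lambda\sigma(h^{-2})}$ by \eqref{temp}. The rest of the
middle term is absorbed in the left hand side. Since $g_h=1$ on $B_r$, the estimate
follows with $U=B_r$ for small $h$. For the remaining $h$ it follows from
\eqref{temp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABJO} V.~Asensio, C.~Boiti, D.~Jornet and A.~Oliaro, \emph{Global wave front sets in ultradifferentiable classes}, Results Math. \textbf{77} (2022).

\bibitem{Bj} G.~Bj\"orck, \emph{Linear partial differential operators and generalized distributions}, Ark. Mat. \textbf{6} (1966), 351--407.

\bibitem{BJO} C.~Boiti, D.~Jornet and A.~Oliaro, \emph{The Gabor wave front set in spaces of ultradifferentiable functions}, arXiv:1706.08413.

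\bibitem{CS} M.~Cappiello and R.~Schulz, \emph{Microlocal analysis of quasianalytic Gelfand--Shilov type ultradistributions}, arXiv:1309.4236.

\bibitem{CNR} E.~Cordero, F.~Nicola and L.~Rodino, \emph{Gabor representations of evolution operators}, arXiv:1209.0945.

\bibitem{GS} I.~M. Gelfand and G.~E. Shilov, \emph{Generalized Functions}, Vol.~2, Academic Press, 1968.

\bibitem{Gr1} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{Gr2} K.~Gr\"ochenig, \emph{Time-frequency analysis of Sj\"ostrand's class}, Rev. Mat. Iberoam. \textbf{22} (2006), 703--724.

\bibitem{HLSZ} M.~Hitrik, R.~Lascar, J.~Sj\"ostrand and M.~Zerzeri, \emph{Semiclassical Gevrey operators and magnetic translations}, arXiv:2009.09128.

\bibitem{Ho0} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, Vol.~I, Springer, 1983.

\bibitem{Ho1} L.~H\"ormander, \emph{Quadratic hyperbolic operators}, Lecture Notes in Math. \textbf{1495}, Springer, 1991, 118--160.

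\bibitem{In} A.~E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. \textbf{9} (1934), 29--32.

\bibitem{Ko} P.~Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem{LL} B.~Lascar and R.~Lascar, \emph{FBI transforms in Gevrey classes}, J. Anal. Math. \textbf{72} (1997), 105--125.

\bibitem{Ma} A.~Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis}, Springer, 2002.

\bibitem{MNS} A.~Martinez, S.~Nakamura and V.~Sordoni, \emph{Analytic smoothing effect for the Schr\"odinger equation with long-range perturbation}, Comm. Pure Appl. Math. \textbf{59} (2006), 1330--1351.

\bibitem{Mi} R.~Mizuhara, \emph{Microlocal smoothing effect for the Schr\"odinger evolution equation in a Gevrey class}, J. Math. Pures Appl. \textbf{91} (2009), 115--136.

\bibitem{Na} S.~Nakamura, \emph{Propagation of the homogeneous wave front set for Schr\"odinger equations}, Duke Math. J. \textbf{126} (2005), 349--367.

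\bibitem{RW1} L.~Rodino and P.~Wahlberg, \emph{The Gabor wave front set}, arXiv:1207.5628.

\bibitem{RW2} L.~Rodino and P.~Wahlberg, \emph{Anisotropic global microlocal analysis for tempered distributions}, arXiv:2207.01461.

\bibitem{RW3} L.~Rodino and P.~Wahlberg, \emph{Microlocal analysis for Gelfand--Shilov spaces}, arXiv:2202.05543.

\bibitem{SW} R.~Schulz and P.~Wahlberg, \emph{The equality of the homogeneous and the Gabor wave front set}, arXiv:1304.7608; Comm. Partial Differential Equations \textbf{42} (2017).

\bibitem{Zhu} H.~Zhu, \emph{Propagation of singularities for gravity-capillary water waves}, arXiv:1810.09339.

\end{thebibliography}

\end{document}
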